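# Beyond Worst-Case Synthesis with a Partial Model of the Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The beyond worst-case problem of Bruyère, Filiot, Randour and Raskin asks for a strategy that meets one threshold on every play and another in expectation. Their NP ∩ coNP bound for the mean-payoff assumes a stochastic model of every decision of the environment. We remove this assumption: any set of decisions may be left unmodelled, and the expectation must hold however they are made. We prove that the resulting problem is polynomial-time equivalent to solving stochastic mean-payoff games, so it remains in NP ∩ coNP. This holds for strict and non-strict worst-case thresholds, with finite or infinite memory. We compute the optimal expectation exactly and approach it within $\varepsilon$ using one counter, whose range grows only as $\log(1/\varepsilon)$. Finally, we show that the shortest path version of the problem is EXPTIME-complete.

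## 1 Introduction

**Guarantees and expectations.** In beyond worst-case (BWC) synthesis [4], a controller is judged twice. Every play must meet a threshold $\mu$, and the expected payoff against a stochastic model of the environment must beat a threshold $\nu$. For the mean-payoff, the main theorem of [4] places the existence of such a finite-memory controller in NP ∩ coNP.

**What if the model is incomplete?** We may have statistics on hardware faults and none on user requests. The expectation should then hold against every environment that agrees with the available statistics. With a complete model, fixing the environment leaves a Markov decision process (MDP), and the solution of [4] classifies its end-components. With a partial model, fixing what is known still leaves a game. Table 1 summarizes what we prove.

| | Bruyère et al. [4] | this paper |
|---|---|---|
| mean-payoff: model | complete | **partial** |
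| worst-case condition | $>\mu$ | **$>\mu$ or $\ge\mu$** |
| strategies | finite memory | **finite or infinite memory** |
| complexity | NP ∩ coNP | **NP ∩ coNP, equivalent to stochastic mean-payoff games** |
| shortest path: complexity | pseudo-polynomial, PP-hard | **EXPTIME-complete** |

*Table 1. The BWC problem with a strict expectation threshold.*

**Example.** Let $\mu=0$. In state $a$, the controller either quits to a sink of mean-payoff 1, or moves to $b$ with weight 0. In the unmodelled state $b$, the environment either returns to $a$ with weight 4, or moves to a fair coin $r$ with weight 0. Tails returns to $a$ with weight $-3$. The cycle through tails is negative, so a controller that never quits is unsafe.

- Suppose heads leads to a sink of mean-payoff 3. By quitting after the first tails, the controller secures expectation 2.
- Suppose heads returns to $a$ with weight 21. The environment can now toss the coin at no risk until a finite-memory controller has to quit. The best expectation is 1.

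Without the worst-case condition, both games have value 2 and the environment should never visit $r$. So we cannot first fix its optimal strategy and then apply [4].

**Contributions.** Our main result reduces the BWC mean-payoff problem with a partial model to an ordinary stochastic mean-payoff game (Thm. 1). The converse reduction is immediate, so the complexity is determined up to polynomial-time reductions. The proof yields $\varepsilon$-optimal strategies with $2^{\mathrm{poly}}\log(2/\varepsilon)$ memory states. Neither the exponential factor nor the logarithm can be avoided, even for complete models (Thm. 2). This corrects the pseudo-polynomial bound stated in [4, Thm. 4]. For the shortest path, we close the gap between PP-hardness and exponential time (Thm. 3).

**Related work.** The closest result is by Clemente and Raskin [8], who treat infinite memory and several dimensions, for complete models and strict thresholds. Deterministic mean-payoff games have recently become solvable in polynomial time (see Comin [9], who refines an algorithm of OpenAI). As anticipated in [4], this puts the one-dimensional problem for complete models in P. Stochastic mean-payoff games can be solved in quasi-polynomial time [16].

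Sure constraints have been combined with expectations in MDPs for parity [1], energy [3] and window objectives [11]. For stochastic games, Chatterjee and Piterman [7] combine a sure and an almost-sure parity condition. There, passing from MDPs to games raises the complexity from NP ∩ coNP to coNP-complete. We show that no such jump occurs for the BWC mean-payoff problem.

We borrow several ideas. Alternating between an expectation strategy and a worst-case strategy comes from [4], and driving the alternation by an energy counter appears in [3,10]. Letting a player take over a random choice at a price is the principle of the gadgets in [6,7]. Our shortest path reduction starts from countdown games [14]. Like a reduction of Haase and Kiefer [12], it rewards spending by a chance of an early exit. The PP-hardness in Table 1 relies on [13].

**Structure of the paper.** Sections 2 and 3 fix the notation and define the problem. Section 4 treats the mean-payoff and Sect. 5 the shortest path.

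## 2 Preliminaries

**Games.** A game $G$ is a finite directed graph without dead ends. It has $n$ states and integer edge weights $w$, written in binary, with $|w|\le W$ and $W\ge1$. The states are partitioned into $S_1$, $S_2$ and $S_\Delta$. Player $\mathcal P_1$ moves in $S_1$ and player $\mathcal P_2$ moves elsewhere. Each $s\in S_\Delta$ carries a rational distribution $\Delta(s)$ on its successors, which may give some of them probability zero. Let $p$ be the least positive probability, with $p=1$ if $S_\Delta=\emptyset$. The mean-payoff $\mathsf{MP}$ of a play is the limit inferior of its average weights.

**Strategies.** Strategies may be randomized and depend on the history. As in [4], a finite-memory strategy is a Moore machine with deterministic updates and possibly random outputs.

**Stochastic mean-payoff games.** Here chance moves in $S_\Delta$, $\mathcal P_1$ maximizes the expected mean-payoff, and $\mathcal P_2$ minimizes it. Both players have pure memoryless strategies that are optimal from all states [15]. Hence values have polynomial size, and comparing a value with a rational is in NP ∩ coNP. Polynomially many such comparisons give the values, by binary search, and optimal strategies, by fixing one edge at a time.

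**MDPs and end-components.** An end-component (EC) is a strongly connected sub-MDP that chance cannot leave. We use the following standard facts [17]. Let $u$ be the minimal expected mean-payoff in a finite MDP. It is achieved by a pure memoryless strategy and is constant on each EC. There is a function $h$ such that every choice at every state $s$, with random successor $t$, satisfies

$$\mathbb E[u(t)]\ge u(s),\qquad \mathbb E[w(s,t)+h(t)-h(s)]\ge u(s).\tag{1}$$

Linear programming computes $u$ and $h$. If some transitions are marked and no EC contains one, then the maximal expected number of marked transitions is finite, and is also given by a linear program. All these numbers have polynomial size.

**Lemma 1.** *Let $\Gamma\ge1$. Let $X_1,X_2,\dots$ be adapted random variables such that, up to a stopping time, $|X_i|\le3\Gamma$ and $\mathbb E[X_i\mid\text{past}]\ge1/\Gamma$. The probability that some partial sum up to that time is at most $-x$ is at most $\exp(-x/(9\Gamma^3))$.*

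*Proof.* Put $\lambda=1/(9\Gamma^3)$. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$, we have $\mathbb E[e^{-\lambda X_i}\mid\text{past}]\le1-\lambda/\Gamma+9\lambda^2\Gamma^2=1$. Apply the maximal inequality to the nonnegative supermartingale $\exp(-\lambda\sum X_i)$. ∎

## 3 Beyond Worst-Case Synthesis

Fix a relation $\rhd\in\{>,\ge\}$ and rationals $\mu,\nu$. We call $>$ the *strict case* and $\ge$ the *non-strict case*.

**Definition 1.** A strategy of $\mathcal P_1$ is *safe* from $s$ if every play from $s$ consistent with it has $\mathsf{MP}\rhd\mu$, whatever successors are chosen in $S_2\cup S_\Delta$. Its *expectation* is the infimum of $\mathbb E[\mathsf{MP}]$ over the strategies of $\mathcal P_2$ that follow $\Delta$ on $S_\Delta$. Let $\mathrm{val}^F(s)$ be the supremum of the expectations of safe finite-memory strategies, and $\mathrm{val}^\infty(s)$ that of all safe strategies. The *BWC problem* asks whether $\mathrm{val}^F(s)>\nu$, or, with infinite memory, whether $\mathrm{val}^\infty(s)>\nu$.

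The model is *complete* if $S_2=\emptyset$. A model given by a Moore machine, whose output may be undefined at some pairs of a state and a memory element, is brought to this form by the product of [4, Lemma 4]. Thus the problem of [4] is the strict, finite-memory case with a complete model.

## 4 Mean-Payoff Value Function

### 4.1 The approach in a nutshell

A finite-memory controller must react to every long run of bad luck, and such runs eventually happen wherever the environment can wait for them. We build a stochastic game $H$ in which $\mathcal P_2$ can buy such a run. He pays a fee to raise an *alarm*, during which he may override the model and the weights are magnified.

This alone would give him too much power, since he could override a coin that is tossed only once. So $\mathcal P_1$ may *veto* an override, at a price that is affordable only finitely often. We prove that the value of $H$ is exactly $\mathrm{val}^F$.

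**Theorem 1.** *For both relations $\rhd$, and with finite or infinite memory, the BWC mean-payoff problem with a partial model is equivalent to solving stochastic mean-payoff games under polynomial-time Turing reductions. In particular, it is in NP ∩ coNP. Each of $\mathrm{val}^F$ and $\mathrm{val}^\infty$ is obtained exactly by solving one deterministic mean-payoff game and one stochastic mean-payoff game with $O(n)$ states.*

### 4.2 Preprocessing

The first two steps follow [4]. An affine change of weights makes $\mu=0$ and keeps the weights integral. Next, solve the deterministic game in which $\mathcal P_2$ controls $S_2\cup S_\Delta$, and delete the states from which $\mathcal P_1$ cannot force $\mathsf{MP}\rhd0$. A safe strategy never visits them, and only $\mathcal P_1$ had edges leading to them from the remaining states. If the initial state is deleted, the answer is no.

Fix a pure memoryless strategy $\sigma_{wc}$ that is safe from all remaining states. To *quit* means to play $\sigma_{wc}$ forever.

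Finally, delete the edges of probability zero. This changes neither value: a strategy for the smaller game can quit when such an edge is taken, which preserves its safety and its expectation.

Every cycle consistent with $\sigma_{wc}$ has weight $\rhd\,0$. Therefore

$$\mathrm{val}^F\ge0,\qquad\text{and }\mathrm{val}^F\ge1/n\text{ in the strict case.}\tag{2}$$

### 4.3 The alarm game

Define the constants

$$L=\lceil 2np^{-2n}\rceil,\qquad K=2nLW,\qquad F_a=2LKW,\qquad F_v=3LF_a.$$

Let $F_c=0$ in the strict case and $F_c=LW$ in the non-strict case. All these numbers have polynomial size.

**Definition 2.** The *positions* of $H$ are the pairs $(s,m)$, where the mode $m$ is $\mathsf N$ (nominal) or $\mathsf A$ (alarm). A *round* from $(s,m)$ goes as follows.

1. $\mathcal P_2$ picks a mode $m'$. If he passes from $\mathsf N$ to $\mathsf A$, then $\mathcal P_1$ receives $F_a$.
2. A successor $t$ of $s$ is selected.
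   - If $s\in S_i$ with $i\in\{1,2\}$, then $\mathcal P_i$ chooses it.
   - If $s\in S_\Delta$ and $m'=\mathsf N$, it is drawn from $\Delta(s)$.
   - If $s\in S_\Delta$ and $m'=\mathsf A$, then $\mathcal P_1$ may *veto*: he loses $F_v$ and $t$ is drawn from $\Delta(s)$. Without a veto, $\mathcal P_2$ either lets $t$ be drawn from $\Delta(s)$, or *cheats*: he chooses $t$ and $\mathcal P_1$ receives $F_c$.
3. $\mathcal P_1$ receives $w(s,t)$ if $m'=\mathsf N$, and $Kw(s,t)$ if $m'=\mathsf A$. The next position is $(t,m')$.

The payoff is the limit inferior of the average reward per round.

Padding each round to four edges and multiplying the rewards by four makes $H$ an ordinary stochastic mean-payoff game with $O(n)$ states. After step 1, its states record only the new mode. The positions $(s,\mathsf N)$ and $(s,\mathsf A)$ differ only by one possible fee, so they have the same value $v(s)$.

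We use the following *frequency bound*. Suppose one player follows a pure memoryless strategy. Suppose the other can stay within some set of positions and moves, inside which a marked round is reachable from everywhere. By following shortest paths, he meets a marked round in every block of $2n$ rounds with conditional probability at least $p^{2n}$. So marked rounds almost surely have lower frequency at least $1/L$.

**Illustration.** In the first game of the introduction, $\mathcal P_1$ vetoes at $r$. The coin is almost surely tossed only finitely often, so the vetoes do not affect the mean-payoff and $v(a)=2$. In the second game, $\mathcal P_2$ can force either endless vetoes or a negative cycle. Hence $\mathcal P_1$ quits and $v(a)=1$.

### 4.4 From safe strategies to the alarm game

**Lemma 2.** *For every state $s_0$, $\mathrm{val}^F(s_0)\le v(s_0)$.*

*Proof.* Let $\sigma$ be a finite-memory strategy that is safe from $s_0$. Let $D$ be the reachable part of the product of $G$ with $\sigma$, with initial state $x_0$. It is a finite MDP for $\mathcal P_2$, in which the states above $S_1\cup S_\Delta$ are stochastic. By safety, every cycle of $D$ has weight $\rhd\,0$. Let $u$ be the minimal expected mean-payoff in $D$. Then $0\le u\le W$, and $u(x_0)$ is the expectation of $\sigma$.

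Fix an optimal pure memoryless strategy $\tau$ of $\mathcal P_2$ in $H$. It suffices to obtain $u(x_0)$ against $\tau$.

Let $\mathcal P_1$ follow $\sigma$ on the underlying play of $G$. Whenever a veto is available, he uses it if and only if the current state of $D$ lies in no EC. Together with $\tau$, this defines a finite Markov chain whose nodes are pairs of a state of $D$ and a mode.

A cheat happens only at a stochastic state of an EC. It therefore stays in that EC and leaves $u$ unchanged. By (1), no other step decreases $u$ in expectation. So $u$ is a submartingale on the chain. It takes a constant value $u(B)$ on each bottom strongly connected component $B$, and

$$u(x_0)\le\sum_B\Pr(\text{reach }B)\,u(B).$$

It remains to show that, once in $B$, player $\mathcal P_1$ can obtain $u(B)$ against $\tau$, possibly by changing strategy.

We first show that *no veto occurs in $B$*. Let $X$ be the projection of $B$ to $D$, together with all maximal ECs that meet it. The set $X$ is strongly connected. A stochastic state of $X$ either lies in an EC, or is a state of the projection at which no cheat occurs. In both cases all its successors are in $X$. So $X$ is an EC, and $\mathcal P_1$ does not veto in it.

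There are now three cases.

*Case 1: $B$ uses one mode and has no cheat.* In $B$, the strategy $\tau$ acts as a memoryless strategy in $D$. The mean weight in $B$ is thus at least $u(B)\ge0$. The payoff in $H$ is this mean multiplied by $1$ or $K$, so it is at least $u(B)$.

*Case 2: $B$ uses both modes.* Then some round in $B$ pays $F_a$. The projection of $B$ to $H$ is strongly connected, and $\mathcal P_1$ can stay in it without vetoing. By the frequency bound, he can collect $F_a$ with frequency at least $1/L$. The rest of each reward is at least $-KW$. He obtains at least $F_a/L-KW=KW\ge u(B)$.

*Case 3: $B$ uses only mode $\mathsf A$ and has a cheat.* For a node $z$ of $B$, let $-\varphi(z)$ be the least $w$-weight of a finite, possibly empty, path from $z$. It is finite because $B$ has no negative cycle. For each state $s$ that occurs in $B$, let $\psi(s)$ be the least value of $\varphi$ on nodes above $s$. Call the nodes attaining it *minimal*, and put

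$$\hat w(s,t)=w(s,t)+\psi(s)-\psi(t).$$

Consider an edge $z\to z'$ of $B$ above $(s,t)$, with $z$ minimal. Since $\varphi(z)\ge\varphi(z')-w(s,t)$, we get

$$\hat w(s,t)\ge\varphi(z')-\psi(t)\ge0.$$

Moreover, $z'$ is minimal whenever $\hat w(s,t)=0$.

Restrict $\mathcal P_1$ to the moves used at minimal nodes. Every state that occurs in $B$ has a minimal node above it, so the play against $\tau$ stays in the projection of $B$ and uses only edges with $\hat w\ge0$. Mark the rounds with $\hat w\ge1$. In the non-strict case, also mark the cheats.

A marked round is reachable from every state. Indeed, start at a minimal node. In the non-strict case, follow a path of $B$ through a cheat. In the strict case, follow a cycle of $B$, which has positive weight. Either path contains a marked round, and up to the first one all its nodes are minimal.

Sums of $w$ and of $\hat w$ differ by a bounded amount. By the frequency bound, $\mathcal P_1$ obtains at least $K/L$ in the strict case and $\min(K,F_c)/L$ in the non-strict case. Both are at least $W\ge u(B)$. ∎

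### 4.5 From the alarm game to safe strategies

Fix an optimal pure memoryless strategy $\sigma$ of $\mathcal P_1$ in $H$. It consists of a memoryless strategy of $G$ for each mode, and a set of states at which he vetoes. Let $H[\sigma]$ be the resulting MDP for $\mathcal P_2$, with one step per round. By Lemma 2 and (2), we have $v\ge0$, and $v\ge1/n$ in the strict case.

Put $\delta=1/(2nK)$ in the strict case and $\delta=0$ in the non-strict case.

**Lemma 3.** *(a) No EC of $H[\sigma]$ contains a veto. (b) Every simple cycle of $G$ that is consistent with $\sigma$ in mode $\mathsf A$ and avoids the veto states has nonnegative total for the weights $w-\delta$.*

*Proof.* (a) In such an EC, $\mathcal P_2$ could force vetoes with frequency at least $1/L$. The rest of each reward is at most $F_a+KW+F_c\le2F_a$. The payoff would be at most $2F_a-F_v/L<0$, contradicting $v\ge0$.

(b) Player $\mathcal P_2$ can repeat the cycle $C$ forever by cheating. One traversal earns at most $Kw(C)+nF_c$. In the strict case this must be positive and $F_c=0$, so $w(C)\ge1\ge n\delta$. In the non-strict case it must be nonnegative and $nF_c<K$, so the integer $w(C)$ is nonnegative. ∎

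Apply (1) to $H[\sigma]$, for the choices of $\mathcal P_2$ that keep the mode and do not cheat. In mode $\mathsf A$, drop the veto cost and divide by $K$. We obtain functions $h_{\mathsf N},h_{\mathsf A}$ on $S$ such that every step of $G$ consistent with $\Delta$ and with $\sigma$ in the given mode satisfies $\mathbb E[v(t)]\ge v(s)$ and, respectively,

$$\mathbb E[w+h_{\mathsf N}(t)-h_{\mathsf N}(s)]\ge v(s),\qquad \mathbb E[w+h_{\mathsf A}(t)-h_{\mathsf A}(s)]\ge v(s)/K.\tag{3}$$

Choose an integer $\Gamma\ge2$ of polynomial size that bounds all of the following:

- $n(W+1)$, $2nK$, $v$, $|h_{\mathsf N}|$ and $|h_{\mathsf A}|$;
- $2K/v(s)$, for every $s$ with $v(s)>0$;
- the expected number of vetoes in $H[\sigma]$, from any position and under any strategy.

The last quantity is finite by Lemma 3(a). If $v(s)>0$, then $\delta\le v(s)/(2K)$. So (3) gives, in either mode $m$,

$$\mathbb E[w-\delta+h_m(t)-h_m(s)]\ge1/\Gamma.\tag{4}$$

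**Definition 3.** For an integer $Z\ge4\Gamma$, the *counter strategy* $\sigma_Z$ in $G$ keeps a mode, initially $\mathsf N$, and a deficit $d$, initially 0. At a state $s$, it quits if $v(s)=0$ or $d>2Z$. Otherwise it plays as $\sigma$ does in the current mode. After an edge of weight $w$, it sets

$$d:=\max(0,\ d-w+\delta).$$

The mode becomes $\mathsf A$ if $d>Z$, becomes $\mathsf N$ if $d=0$, and is otherwise unchanged.

The deficit is a multiple of $1/(2nK)$ and is at most $2Z+\Gamma$. So $\sigma_Z$ has $O(n\Gamma Z)$ memory states, the factor $n$ serving to recall the previous state.

**Lemma 4.** *The strategy $\sigma_Z$ is safe. For $0<\varepsilon\le1$ and a suitable $Z=O(\Gamma^4\log(2/\varepsilon))$, its expectation from any state $s_0$ is at least $v(s_0)-\varepsilon$.*

*Proof.* Plays on which $\sigma_Z$ quits are won by $\sigma_{wc}$. On any other play $d$ stays bounded, and every partial sum of $w-\delta$ is at least $-d$. Hence $\mathsf{MP}\ge\delta$, and $\delta\rhd0$. This proves safety.

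For the expectation, fix a best response of $\mathcal P_2$ that follows $\Delta$ and has finite memory. The resulting chain is finite, so $\mathbb E[\mathsf{MP}]$ is the limit of the expected average weights. Let $T\le\infty$ be the time of quitting. Before $T$, the play is a play of $H[\sigma]$ without cheats, in which the counter dictates the modes. Call a maximal run of steps in mode $\mathsf A$ before $T$ an *alarm*.

*Alarms are rare.* Before an alarm, consider the last time at which $d=0$. From then until the alarm, all steps are nominal and the sum of $w-\delta$ is less than $-Z$. Different alarms give different such times. Over this stretch, the increments in (4) sum to less than $-Z+2\Gamma\le-Z/2$. By Lemma 1, a given time starts such a stretch with probability at most

$$\eta=\exp(-Z/(18\Gamma^3)).$$

So the expected number of alarms that begin in the first $k$ steps is at most $\eta k$.

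*Alarms are short.* An alarm begins with $d\le Z+\Gamma$ and ends at the latest when $d=0$. During it, the partial sums of the increments in (4) are at most $Z+4\Gamma\le2Z$. By optional stopping, its expected length is at most $2\Gamma Z$, whatever the preceding history.

*Overflow is unlikely.* Call quitting with $d>2Z$ an *overflow*. It can only end an alarm. By Lemma 3(b), a stretch of an alarm without vetoes raises $d$ by at most $(n-1)(W+1)$. One further step raises it by at most $W+1$. In an alarm with $j$ vetoes we thus have $d\le Z+(j+2)\Gamma$, and overflow requires $j\ge Z/(2\Gamma)$.

By Markov's inequality, from any position the probability of $2\Gamma$ more vetoes is at most $1/2$. Iterating this bound, overflow has probability at most

$$\theta=2^{-\lfloor Z/(4\Gamma^2)\rfloor}.$$

*Conclusion.* The process $v(s_i)$, stopped at $T$, is a submartingale. Quitting without overflow happens only where $v=0$. Hence, for every $i$,

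$$\mathbb E[v(s_i)\mathbf 1_{i<T}]\ge v(s_0)-\Gamma\theta.$$

At a nominal step, $w+h_{\mathsf N}(s_{i+1})-h_{\mathsf N}(s_i)$ has conditional expectation at least $v(s_i)$, by (3). At an alarm step, it is at least $-3\Gamma\ge v(s_i)-4\Gamma$. After $T$, the weights of any initial segment sum to at least $-nW$. We sum over the first $k$ steps, divide by $k$ and let $k\to\infty$. The terms in $h_{\mathsf N}$ telescope, and

$$\mathbb E[\mathsf{MP}]\ge v(s_0)-\Gamma\theta-4\Gamma\cdot2\Gamma Z\eta.$$

For $Z=c\,\Gamma^4\lceil\log_2(2/\varepsilon)\rceil$, with $c$ a large absolute constant, the loss is at most $\varepsilon$. ∎

Lemmas 2 and 4 together show that $\mathrm{val}^F=v$.

### 4.6 Infinite-memory strategies

With infinite memory, the worst-case condition costs nothing beyond the preprocessing. For complete models and strict thresholds, compare [8].

**Lemma 5.** *Let $v_0$ be the value of the preprocessed game $G$, read as a stochastic mean-payoff game. Then $\mathrm{val}^\infty=v_0$.*

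*Proof.* Clearly $\mathrm{val}^\infty\le v_0$. In particular, $v_0$ satisfies the bounds (2). Take an optimal memoryless strategy in $G$ and a function $h$ given by (1). Choose $\Gamma$ to bound $W+1$, $v_0$ and $|h|$, and so that $v_0(s)-\delta\ge1/\Gamma$ whenever $v_0(s)>0$.

Play this strategy, but quit when $v_0(s)=0$ or when the total sum of $w-\delta$ drops below $-Z$. This is safe, as in Lemma 4. By Lemma 1, the second event causes quitting with probability at most $\exp(-Z/(18\Gamma^3))$, for $Z\ge4\Gamma$.

The stopped process $v_0(s_i)$ is a bounded submartingale, so it converges. By (1) and the strong law for bounded martingale differences, almost every play that never quits has $\mathsf{MP}\ge\lim v_0(s_i)$. Plays that quit have $\mathsf{MP}\ge0$. The expectation is therefore at least $v_0(s_0)-\Gamma\exp(-Z/(18\Gamma^3))$. Let $Z\to\infty$. ∎

### 4.7 Complexity: algorithm and lower bound

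*Proof of Theorem 1.* The preprocessing solves one deterministic mean-payoff game. Then $\mathrm{val}^F$ is the value of $H$ by Lemmas 2 and 4, and $\mathrm{val}^\infty$ is the value of $G$ by Lemma 5. Both games are built in polynomial time. Membership follows from $\mathrm P^{\mathrm{NP}\cap\mathrm{coNP}}=\mathrm{NP}\cap\mathrm{coNP}$ [2].

Conversely, if $\mu<-W$ then every strategy is safe. Both BWC values are then the value of the given stochastic mean-payoff game. ∎

The algorithm of [16] finds the states of nonnegative value in a stochastic mean-payoff game of input length $\ell$, using $2^{O(\log^2(\ell+2))}$ bit operations. So both BWC values can be computed in deterministic quasi-polynomial time.

**Remark 1.** We do not use Algorithm 1 of [4], whose last step needs a repair. That step sets the weights outside maximal winning ECs to zero and then optimizes the expectation.

Take $\mu=0$, states $a,b,c,z$ of $\mathcal P_1$, and a fair coin $r$. The edges $ab$, $ba$, $bc$, $zz$ have weights $12,-10,-12,1$, and the edges $cr$, $cz$, $ra$, $rc$ have weight 0. The maximal winning ECs are $\{a,b\}$ and $\{z\}$, and no strategy has expectation above 1. After the weights are changed, however, the tour through $a,b,c,r$ earns 12 in 6 expected steps. The complexity bound of [4] is unaffected, as Theorem 1 shows.

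### 4.8 Memory requirements

Let $\ell$ be the length of the encoding of the game and of $\mu$, and let $0<\varepsilon\le1$.

**Theorem 2.** *If a safe strategy exists, then some pure safe strategy with $2^{\mathrm{poly}(\ell)}\log(2/\varepsilon)$ memory states has expectation at least $\mathrm{val}^F-\varepsilon$. Given solutions of the two games of Theorem 1, its description as a counter strategy is computed in time polynomial in $\ell$ and $\log(1/\varepsilon)$.*

*Conversely, for every $k\ge1$ there is a game with $k+3$ states, weights in $\{0,1,3\}$ and a complete model of fair coins, in which this requires at least $(2^k-1)\ln(2/\varepsilon)$ memory states.*

*Proof.* The upper bound is Lemma 4, with $\Gamma=2^{\mathrm{poly}(\ell)}$.

For the lower bound, let $\mu=1/2$. In state $s$, player $\mathcal P_1$ either moves to a sink with a loop of weight 1, or *tries* a chain of $k$ fair coins. Any tails returns to $s$, and $k$ heads lead to a sink with a loop of weight 3. All other weights are 0. Trying many times before leaving shows that $\mathrm{val}^F(s)=3$.

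Consider a safe strategy with $N$ memory states. No consistent play tries twice from the same memory state, since repeating the segment in between would give a consistent play of mean-payoff 0. So there are at most $N$ tries, and the expectation is at most $3-2(1-2^{-k})^N$. For this to reach $3-\varepsilon$, we need

$$N\ge\frac{\ln(2/\varepsilon)}{-\ln(1-2^{-k})}\ge(2^k-1)\ln(2/\varepsilon).\qquad∎$$

With $\varepsilon=1$, the fixed thresholds $(\mu,\nu)=(1/2,2)$ already require exponential memory. So the pseudo-polynomial upper bound of [4, Thm. 4] does not hold.

## 5 Truncated Sum Value Function: Shortest Path Problem

Weights are now positive, and the cost of a play is its total weight up to a target set. The BWC problem asks for a strategy whose cost is less than $\mu$ on every play and less than $\nu$ in expectation. Let $V(s,b)$ be the optimal expected cost from $s$ among the strategies that surely reach the target at cost at most $b$.

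**Theorem 3.** *The BWC shortest path problem is EXPTIME-complete, for complete as well as for partial models.*

### 5.1 Upper bound

We unfold the budget as in [4]. Induction on $b<\mu$ determines the pairs $(s,b)$ from which the target can be forced. On these pairs, $V(s,b)$ is zero at the target. Elsewhere it is the minimum, maximum or average of $w(s,t)+V(t,b-w(s,t))$, according as $s$ is in $S_1$, $S_2$ or $S_\Delta$. There are exponentially many pairs, and each value has at most exponentially many bits.

### 5.2 EXPTIME-hardness

We first build a gadget that converts unused budget into an exactly equal saving in expectation.

**Lemma 6.** *For every $k$, there is a gadget of size polynomial in $k$, with entry $r_0$, and an integer $M_0$ such that $V(r_0,M_0+x)=M_0-x$ for all integers $0\le x<2^k$.*

*Proof.* Let $M_j=4^{k+1}+2(k-j)$. In state $r_j$, with $j<k$, player $\mathcal P_1$ chooses $\beta_j\in\{0,1\}$ and pays $1+\beta_j2^j$ to reach a fair coin. Heads leads to $r_{j+1}$ at cost 1. Tails leads to the target at the positive cost $M_j-1-\beta_j2^{j+1}(2^j+1)$. From $r_k$, the target is reached at cost $M_k$.

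A pure strategy is a choice of $y=\sum_j\beta_j2^j$. Its worst-case cost is $M_0+y$. Since $r_j$ is reached with probability $2^{-j}$, its expected cost is

$$M_0+\sum_j\beta_j\bigl(1-(2^j+1)\bigr)=M_0-y.$$

So the best choice is $y=x$. ∎

A *countdown game* has a finite set $Q$ of states and transitions $(q,d,q')$, with $d$ a positive integer in binary. From a configuration $(q,c)$, the first player picks a number $d\le c$ that labels a transition from $q$. The second player picks such a transition $(q,d,q')$, and play continues from $(q',c-d)$. The first player wins if and only if the counter reaches 0. Deciding the winner from $(q_0,c_0)$ is EXPTIME-complete [14]. After doubling all numbers and dropping useless transitions, we may assume $2\le d\le c_0$.

Put $t=2|Q|c_0$. Take the gadget of Lemma 6 for the least $k$ with $2^k>4t$, and let $M=M_0+2t+2$.

**Simulating the countdown.** At $q\in Q$, player $\mathcal P_1$ may *stop*, reaching the target at cost $M$. He may instead pick a label $d$ and move, at cost 1, to a modelled state. From there, with probability $1/2$, the play enters $r_0$ at cost $M-M_0-1-d$. The other half of the probability is spread uniformly over the $d$-successors of $q$, each reached at cost $d-1$.

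In the worst case the play never enters $r_0$, so a budget of at least $M$ is needed at every $q$. With budget $M+c$, where $0\le c\le2t$, the label $d$ is therefore safe exactly when $d\le c$. It leads either to some $q'$ with budget $M+c-d$, or to $r_0$ with budget $M_0+c+d$.

Write $V(q,M+c)=M-c+\lambda(q,c)$. Let $\bar\lambda_d$ be the average of $\lambda(q',c-d)$ over the $d$-successors $q'$ of $q$. By Lemma 6, picking $d$ has expected cost

$$\tfrac12\bigl(d+M-(c-d)+\bar\lambda_d\bigr)+\tfrac12\bigl(M-M_0-d+M_0-(c+d)\bigr)=M-c+\tfrac12\bar\lambda_d.$$

Hence

$$\lambda(q,c)=\min\Bigl(c,\ \min_{d\le c}\tfrac12\bar\lambda_d\Bigr).$$

By induction on $c$, we have $\lambda(q,c)=0$ if the first player wins from $(q,c)$, and $\lambda(q,c)\ge(2|Q|)^{-c}$ otherwise.

**Making the threshold strict.** This gap is too small to be separated by a threshold of polynomial size, so we add an even smaller bonus. Treat a new state $q^*$, with the single transition $(q^*,2,q^*)$, in the same way, except that stopping there costs $M$ or $M-2$ with equal probability. The same computation gives

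$$\lambda(q^*,0)=-1,\qquad\lambda(q^*,c)=\min\bigl(c-1,\ \tfrac12\lambda(q^*,c-2)\bigr)\quad(c\ge2).$$

Thus $\lambda(q^*,2t)=-2^{-t}$.

The initial state is a fair coin. It leads to $q_0$ at cost $1+2t-c_0$, or to $q^*$ at cost 1. Set $\mu=M+2t+2$ and $\nu=M+1-c_0$. With budget $\mu-1$, the optimal expected cost is

$$\nu+\tfrac12\bigl(\lambda(q_0,c_0)-2^{-t}\bigr).$$

Since $2^{-t}\le(2|Q|)^{-c_0}$, this is less than $\nu$ if and only if the first player wins the countdown game. The construction takes polynomial time and its model is complete. This proves Theorem 3. ∎

## 6 Conclusion

The NP ∩ coNP bound for the BWC mean-payoff problem holds however little of the environment is modelled. The problem is exactly as hard as stochastic mean-payoff games, and one counter suffices to approach its finite-memory value. For the shortest path, exponential time is unavoidable even with a complete model.

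We kept the expectation threshold strict, as in [4]. For the mean-payoff, our results compute the optimal expectation but do not decide whether a safe strategy attains it. We also use a single weight function. Stochastic games with several mean-payoff objectives are studied, without sure constraints, in [5].

## References

1. S. Almagor, O. Kupferman, Y. Velner. Minimizing expected cost under hard Boolean constraints, with applications to quantitative synthesis. CONCUR 2016.
2. G. Brassard. A note on the complexity of cryptography. IEEE Trans. Inf. Theory 25(2), 1979.
3. T. Brázdil, A. Kučera, P. Novotný. Optimizing the expected mean payoff in energy Markov decision processes. ATVA 2016.
4. V. Bruyère, E. Filiot, M. Randour, J.-F. Raskin. Meet your expectations with guarantees: beyond worst-case synthesis in quantitative games. arXiv:1309.5439. Numbered references are to this version.
5. K. Chatterjee, L. Doyen. Perfect-information stochastic games with generalized mean-payoff objectives. LICS 2016.
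6. K. Chatterjee, M. Jurdziński, T. A. Henzinger. Simple stochastic parity games. CSL 2003.
7. K. Chatterjee, N. Piterman. Combinations of qualitative winning for stochastic parity games. CONCUR 2019.
8. L. Clemente, J.-F. Raskin. Multidimensional beyond worst-case and almost-sure problems for mean-payoff objectives. LICS 2015.
9. C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
10. M. Dantam, R. Mayr. Finite-memory strategies for almost-sure energy-meanpayoff objectives in MDPs. ICALP 2024.
11. P. Gaba, S. Guha. Beyond-worst-case synthesis for window mean payoff in Markov decision processes. arXiv:2605.12191, 2026.
12. C. Haase, S. Kiefer. The odds of staying on budget. ICALP 2015.
13. C. Haase, S. Kiefer. The complexity of the Kth largest subset problem and related problems. Inf. Process. Lett. 116(2), 2016.
14. M. Jurdziński, J. Sproston, F. Laroussinie. Model checking probabilistic timed automata with one or two clocks. Log. Methods Comput. Sci. 4(3), 2008.
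15. T. M. Liggett, S. A. Lippman. Stochastic games with perfect information and time average payoff. SIAM Review 11(4), 1969.
16. OpenAI. Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, github.com/openai/math, October 2026.
17. M. L. Puterman. Markov Decision Processes: Discrete Stochastic Dynamic Programming. Wiley, 1994.
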